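\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm}

\newcommand\wti[1]{{\widetilde{#1}}}
\newcommand\C[1]{{\mathcal #1}}
\newcommand\bA{{\mathbb A}}
\newcommand\bC{{\mathbb C}}
\newcommand\bH{{\mathbb H}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fm{{\mathfrak m}}
\newcommand\ft{{\mathfrak t}}
\newcommand\al{{\alpha}}
\newcommand\ep{{\epsilon}}
\newcommand\om{{\omega}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\RHom{\operatorname{RHom}}
\newcommand\End{\operatorname{End}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Cl{\operatorname{Cl}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{im}}
\newcommand\sgn{\mathsf{sgn}}
\newcommand\Wgen{\widehat{\wti W}_{\mathsf{gen}}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
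\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[A Springer correspondence for spin representations]{A Springer correspondence for spin representations of real reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the irreducible spin representations of a Weyl group from the top homology of Springer fibers, and obtain a bijective Springer correspondence for them. We prove an analogous bijection for every finite real reflection group and all real parameters. The proofs are uniform.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a reduced root system in a Euclidean space $V\ne0$, with positive roots $R^+$, simple roots $\Pi$ and reflection group $W$. The inverse image $\wti W$ of $W$ in $\mathsf{Pin}(V)$ is an extension of $W$ by a central element $z$ of order two. A representation is genuine if $z$ acts by $-1$. The set $\Wgen$ of irreducible genuine representations is known type by type from the work of Schur, Morris and Read. In this paper we construct and parameterize it without using that work.

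We do not require $R$ to span $V$. Adding a line fixed by $W$ does not change $\wti W$, so \emph{we assume that $\dim V$ is even}. There is then a single spin module $S$, and a $\wti W$-equivariant Clifford multiplication $\gamma:V\to\End(S)$ (\S\ref{s:spin}). A $W$-invariant function $k:R\to\bR$ determines a Casimir element
\begin{equation}\label{e:cas}
\Omega_{\wti W,k}=z\Big(\sum_{\al>0}k_\al|\check\al|\,\wti s_\al\Big)^2,
\end{equation}
which acts by a scalar in every $\wti\sigma\in\Wgen$.

For a Weyl group, Ciubotaru \cite[Theorem 1.0.1]{C} found, case by case, a surjection $\Psi$ from $\Wgen$ onto the set of nilpotent orbits with solvable centralizer. It is compatible with (\ref{e:cas}) and with the tensor products of Springer representations with $S$. His theorem parameterizes the fibers of $\Psi$ over distinguished orbits only, and gives no geometric construction. Ciubotaru and He \cite{CH} reproved it uniformly. They showed that Green polynomials at $q=-1$, multiplied by the character of $S$, are characters of genuine representations, and computed their inner products. These characters are in general reducible. They are split in \cite{CH} case by case, with exceptions in types $D_n$ and $E_7$. Our first theorem constructs each irreducible representation and describes every fiber of $\Psi$.

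Let $G$ be a connected complex reductive group of even rank with Lie algebra $\fg$, and let $V$ be the real span of the characters of a maximal torus. (If the rank is odd, replace $G$ by $G\times\bC^\times$.) The inner product comes from an invariant form $\langle~,~\rangle$ on $\fg$ which is positive definite on the real span of the cocharacters. For a Lie triple $(e,h,f)$, let $Z_e$ be its centralizer in $G$, let $A(e)=Z_e/Z_e^0$, and let $T_e$ be a maximal torus of $Z_e$, with Lie algebra $\ft_e$. Let $\C N_0$ be the set of nilpotent $e$ with $Z_e^0=T_e$; these are the ones with solvable centralizer in $\fg$. Write $e\le e'$ if $e\in\overline{G\cdot e'}$, and $e<e'$ if moreover the orbits differ.

If $\fa$ is a space with a nondegenerate symmetric form, $\Cl(\fa)$ denotes the complex Clifford algebra with relations $\xi^2=\langle\xi,\xi\rangle$. For $e\in\C N_0$, set
\begin{equation}
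C(e)=\Cl(\ft_e)\rtimes A(e).
\end{equation}
Let $\widehat{A(e)}_0$ be the set of $A(e)$-types $\phi$ of Springer type, and $\sigma_{(e,\phi)}$ the corresponding $W$-types. Let $\widehat{C(e)}_0$ be the set of simple $C(e)$-modules all of whose $A(e)$-types lie in $\widehat{A(e)}_0$.

The space $V$ acts on the homology of the Springer fiber $\C B_e$ by first Chern classes. For an orthonormal basis $\{v_i\}$ of $V$ and $d_e=\dim\C B_e$, put
\begin{equation}
D=\sum_i v_i\otimes\gamma(v_i),\qquad K_e=\ker\big(D:H_{2d_e}(\C B_e)\otimes S\to H_{2d_e-2}(\C B_e)\otimes S\big).
\end{equation}

\begin{theorem}\label{t:A}\
\begin{enumerate}
\item For every nilpotent $e$, the sequence of $\wti W\times A(e)$-representations
\[
0\to K_e\to H_{2d_e}(\C B_e)\otimes S\xrightarrow{D}H_{2d_e-2}(\C B_e)\otimes S\xrightarrow{D}\cdots\xrightarrow{D}H_0(\C B_e)\otimes S\to0
\]
is exact, and $K_e=0$ unless $e\in\C N_0$.
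\item For $e\in\C N_0$, the action of $A(e)$ on $K_e$ extends naturally to an action of $C(e)$ commuting with $\wti W$. The assignment $\wti\sigma_{(e,\tau)}=\Hom_{C(e)}[\tau,K_e]$ is a bijection
\[
G\backslash\{(e,\tau):e\in\C N_0,\ \tau\in\widehat{C(e)}_0\}\longleftrightarrow\Wgen.
\]
Tensoring with $\sgn$ corresponds to twisting $\tau$ by $-1\in\mathsf O(\ft_e)$.
\item If $\wti\sigma_{(e,\tau)}$ occurs in $\sigma_{(e',\phi')}\otimes S$, then $e'\le e$. Moreover,
\[
\Hom_{\wti W}[\wti\sigma_{(e,\tau)},\sigma_{(e,\phi)}\otimes S]\cong\Hom_{A(e)}[\phi,\tau].
\]
\item We have $\wti\sigma_{(e,\tau)}(\Omega_{\wti W,1})=\langle h,h\rangle$.
\end{enumerate}
\end{theorem}

The theorem holds for every generalized Springer correspondence (Theorem \ref{t:gen}). Forgetting $\tau$ gives the map $\Psi$, and the Euler characteristic of the complex in (1) gives the characters of \cite{CH}. Part (4) is the Casimir identity of \cite{C}, which we reprove. When $\dim\ft_e$ is even, the simple $C(e)$-modules correspond to the irreducible genuine representations of the pin cover of $A(e)$ defined by $\ft_e$. In this sense, spin representations of $W$ are parameterized by spin representations of component groups.

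It was proposed in \cite{C} that tempered modules of graded Hecke algebras should replace nilpotent orbits when $R$ is not crystallographic. Chan \cite{Ch1} found a numerical analogue of $\Psi$ for these groups, case by case, and expected tempered modules to account for it. For Weyl groups, elliptic tempered modules were related to $\wti W$-types through the Dirac index in \cite{CT,COT}, but they do not reach all of $\Wgen$, even in type $A$. Our second theorem gives a bijection for all $W$ and all $k$.

Let $\bH$ be the graded Hecke algebra with parameter $k$. A \emph{discrete pair} $(P,\delta)$ consists of a subset $P\subset\Pi$ and a discrete series module $\delta$ of the parabolic subalgebra $\bH_P$ (\S\ref{s:ds}). Let $\fa_P$ be the complexification of $P^\perp\subset V$, let $I_\delta$ be the module induced from $\delta$ and the zero character of $\fa_P$, and let $K_\delta\subset I_\delta\otimes S$ be the kernel of the Dirac operator of \cite{BCT}. Two pairs are \emph{conjugate} if $wP=P'$ and $w\delta\cong\delta'$ for some $w\in W$. Put
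\[
W_\delta=\{w\in W:wP=P,\ w\delta\cong\delta\}.
\]
One always has $\dim\End_\bH(I_\delta)\le|W_\delta|$. We call $(P,\delta)$ \emph{essential} if equality holds.

\begin{theorem}\label{t:B}
Let $W$ be any finite real reflection group and $k$ any real parameter function.
\begin{enumerate}
\item $K_\delta\ne0$ if and only if $(P,\delta)$ is essential. In that case $\End_\bH(I_\delta)$ is a twisted group algebra $\bC[W_\delta,\natural]$, and $\End_{\wti W}(K_\delta)$ is isomorphic to
\[
C(\delta)=\Cl(\fa_P)\rtimes\bC[W_\delta,\natural].
\]
\item As $(P,\delta)$ runs over representatives of the conjugacy classes of essential pairs, and $\tau$ over the simple $C(\delta)$-modules, the representations $\wti\sigma_{(\delta,\tau)}=\Hom_{C(\delta)}[\tau,K_\delta]$ run over $\Wgen$ without repetition.
\item Let $\mu$ be a weight of $\delta$. Then $\wti\sigma_{(\delta,\tau)}(\Omega_{\wti W,k})=4\langle\mu,\mu\rangle$, and every simple $\bH$-module whose Dirac cohomology contains $\wti\sigma_{(\delta,\tau)}$ has central character $W\mu$.
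\end{enumerate}
\end{theorem}

This is a counterpart of the matching theorem behind the Connes--Kasparov isomorphism for real reductive groups \cite{CHS}, from which we take the word ``essential''. We do not list the essential pairs or compute $\natural$. Nor do we treat two further suggestions of \cite{C}: lowest $W$-types for non-geometric parameters, and complex reflection groups.

Both theorems rest on Proposition \ref{p:key}, which shows that the endomorphism algebra of Dirac cohomology is a Clifford deformation of an Ext algebra. This mechanism is familiar for matrix factorizations \cite{Dy}. For Theorem \ref{t:A}, the Ext groups are supplied by Kato's work \cite{K1,K2}. For Theorem \ref{t:B}, they are of the kind computed in \cite{OS,Ch4}. Much of the harmonic analysis we need is usually stated for crystallographic root systems, so we prove it in \S\ref{s:real}.

\section{Preliminaries}

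\subsection{The spin module and the spin cover}\label{s:spin}
Let $C(V)$ be the complex algebra generated by $V$ with relations $v^2=-|v|^2$. Then $C(V)=\End(S)$, and $\wti W$ is generated by $z=-1$ and the elements $\wti s_\al=\al/|\al|$. We write $w$ for the image of $\wti w$ in $W$, and $\check\al=2\al/|\al|^2$.

Let $\om$ be a multiple of $v_1\cdots v_{\dim V}$ with $\om^2=1$. It anticommutes with $V$. Setting $\gamma(v)=\om v$, we have
\begin{equation}
\gamma(v)^2=|v|^2,\qquad \wti w\gamma(v)\wti w^{-1}=\gamma(w(v)),\qquad \wti w\om\wti w^{-1}=\sgn(w)\om.
\end{equation}
Thus $\gamma$ identifies $\End(S)$ with $\Cl(V)$ equivariantly, and conjugation by $\om$ gives the parity grading. The space $S$ has a $\wti W$-invariant inner product for which the $\gamma(v)$ are self-adjoint.

\subsection{The graded Hecke algebra}\label{s:hecke}
The parity of $\dim V$ plays no role in this subsection. The algebra $\bH$ is $\Sym(V_\bC)\otimes\bC[W]$, with cross relations $s_\al v-s_\al(v)s_\al=k_\al\langle v,\check\al\rangle$ for $\al\in\Pi$. The following facts hold for every finite real reflection group; see \cite{KR,RS,BCT}. We have
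\begin{equation}\label{e:comm}
wv=w(v)w+\sum_{\beta>0,\ w\beta<0}k_\beta\langle v,\check\beta\rangle\,ws_\beta.
\end{equation}
The center is $\Sym(V_\bC)^W$, and it contains $\Omega=\sum v_i^2$. The elements
\[
\wti v=v-\tfrac12\sum_{\beta>0}k_\beta\langle v,\check\beta\rangle s_\beta
\]
satisfy $w\wti vw^{-1}=\wti{w(v)}$ and $[\wti v,\wti{v'}]\in\bC[W]$. The rules $w^*=w^{-1}$ and $\wti v^*=-\wti v$ define a conjugate-linear anti-involution. Unitarity and Hermitian duals $X^h$ refer to it. We regard the weights of a module as elements of $V_\bC$, using the bilinear extension of $\langle~,~\rangle$.

Every module $X$ has a projective Koszul resolution $\bH\otimes_{\bC[W]}(\bigwedge^\bullet V\otimes X)$ of length $\dim V$; see \cite{Ch2}. Hence $\Ext^\bullet_\bH(X,Y)$ is the cohomology of
\begin{equation}\label{e:koszul}
\big(\Hom_\bC(X,Y)\otimes{\textstyle\bigwedge^\bullet}V\big)^W,\qquad d(g\otimes a)=\sum_i(\wti v_ig-g\wti v_i)\otimes v_i\wedge a.
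\end{equation}
The Yoneda product is given by composition and the wedge product. Indeed, the comparison map from normalized Hochschild cochains relative to $\bC[W]$ is
\begin{equation}\label{e:hoch}
F\longmapsto\sum F(\wti v_{i_1},\dots,\wti v_{i_p})\otimes v_{i_1}\wedge\dots\wedge v_{i_p}.
\end{equation}
It is a chain map because $[\wti v,\wti{v'}]\in\bC[W]$, and it takes cup products to wedge products.

\subsection{The Dirac operator and the Casimir element}\label{s:dirac}
Put $\rho(\wti w)=w\otimes\wti w$ and
\[
D=\sum_i\wti v_i\otimes\gamma(v_i)\in\bH\otimes\End(S).
\]
This is $\om$ times the Dirac element of \cite{BCT}. It commutes with $\rho(\wti W)$ and anticommutes with $\om$. Let $T=\sum_{\al>0}k_\al|\check\al|\wti s_\al$. The two summands of $D+\frac12\om\rho(T)=\sum v_i\otimes\gamma(v_i)$ anticommute, and squaring gives the formula of \cite{BCT}:
\begin{equation}\label{e:square}
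D^2=\Omega-\tfrac14\rho(\Omega_{\wti W,k}).
\end{equation}
In particular, $\Omega_{\wti W,k}$ is central modulo $z+1$. In genuine representations it is the element of \cite{C}, with the factor $z$ inserted as in \cite{COT}.

Let $X$ be a finite dimensional module on which $\Omega$ acts by a scalar $\Omega(X)$. By (\ref{e:square}), $X\otimes S=N_X\oplus N'_X$, where $N_X=\ker D^2$ is the sum of the $\wti W$-isotypic components with $\wti\sigma(\Omega_{\wti W,k})=4\Omega(X)$, and $D$ is invertible on the sum $N'_X$ of the others. The Dirac cohomology
\[
H_D(X)=\ker D/(\ker D\cap\im D)
\]
is the cohomology of $D$ on $N_X$. If $X'\subset X$ is a submodule, the long exact sequence shows that a $\wti W$-type occurring in one of $H_D(X')$, $H_D(X)$, $H_D(X/X')$ occurs in another. If $X$ is unitary, then $D$ is skew-adjoint and $H_D(X)=\ker D=N_X$.

\section{$\wti W$-types}

We first compute homomorphisms between Dirac cohomology spaces, for arbitrary $W$ and $k$. We then prove Theorem \ref{t:A}.

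\subsection{Dirac cohomology and extensions}
Let $X,Y$ be finite dimensional modules on which $\Omega$ acts by the same scalar. The space
\[
\C E(X,Y)=\Hom_{\wti W}[X\otimes S,Y\otimes S]=\big(\Hom_\bC(X,Y)\otimes\Cl(V)\big)^W
\]
is graded by parity. Put $\partial g=Dg-(-1)^{|g|}gD$. This is a superderivation for composition, and $\partial^2=0$ by (\ref{e:square}).

\begin{lemma}\label{l:end}
Sending a cocycle to the map it induces identifies the cohomology of $(\C E(X,Y),\partial)$ with $\Hom_{\wti W}[H_D(X),H_D(Y)]$.
\end{lemma}

\begin{proof}
The complex is the direct sum of $\Hom_{\wti W}[N_X,N_Y]$ and $\Hom_{\wti W}[N'_X,N'_Y]$. On the second summand, $g\mapsto\frac12D^{-1}g$ is a contracting homotopy. For the first, apply the K\"unneth formula to the $\bZ/2\bZ$-graded complex $\Hom_\bC(N_X,N_Y)$ and take $\wti W$-invariants.
\end{proof}

Filter $\C E(X,Y)$ by the degree in $\Cl(V)$. Then $\partial\C E_{\le p}\subset\C E_{\le p+1}$, and the associated graded complex is (\ref{e:koszul}). We call the image of $g\in\C E_{\le p}$ in $\C E_{\le p}/\C E_{\le p-1}$ its symbol.

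\begin{lemma}\label{l:basis}
Let $g_j\in\C E_{\le p_j}$ be $\partial$-cocycles whose symbols represent a basis of $\Ext^\bullet_\bH(X,Y)$. Then the $g_j$ induce a basis of $\Hom_{\wti W}[H_D(X),H_D(Y)]$.
\end{lemma}

\begin{proof}
By hypothesis, every $d$-cocycle of degree $p$ is the symbol of a $\partial$-cocycle $\sum_{p_j=p}a_jg_j+\partial g$ with $g\in\C E_{\le p-1}$. The symbol of a $\partial$-cocycle is a $d$-cocycle. So induction on the degree shows that the $g_j$ span the cohomology of $\partial$.

Suppose that $\sum a_jg_j=\partial g$ is a nontrivial relation, and let $p$ be the largest $p_j$ with $a_j\ne0$. Choose $g\in\C E_{\le q}$ with $q\ge-1$ minimal. If $q\ge p$, the symbol of $g$ is a $d$-cocycle. It is then the symbol of a $\partial$-cocycle, which can be subtracted from $g$, contrary to minimality. Thus $q<p$, and the symbols of degree $p$ give a nontrivial relation in $\Ext^p_\bH(X,Y)$. This is a contradiction. Now apply Lemma \ref{l:end}.
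\end{proof}

The empty basis is allowed. Since a $\wti W$-type of $H_D(X)$ determines $\Omega(X)$, we obtain the following for any finite dimensional $X,Y$ on which $\Omega$ acts by scalars:
\begin{equation}\label{e:disj}
\Ext^\bullet_\bH(X,Y)=0\ \Longrightarrow\ H_D(X)\text{ and }H_D(Y)\text{ have no common $\wti W$-type}.
\end{equation}

\subsection{Families and Clifford actions}
Let $\fa$ be a complex vector space with a nondegenerate symmetric form, and let $\fm\subset\bC[\fa]$ be the ideal of $0$.

\begin{definition}
A \emph{family} over $\fa$ is a $\bC[\fa]$-linear action of $\bH$ on $\widehat X=X\otimes\bC[\fa]$, with $\dim X<\infty$, such that $W$ acts only on $X$, and $\Omega$ acts by the function $\nu\mapsto\Omega(X)+\langle\nu,\nu\rangle$ for a constant $\Omega(X)$. We regard $X$ as the $\bH$-module $\widehat X/\fm\widehat X$.
\end{definition}

The exact functor $\widehat X\otimes_{\bC[\fa]}-$ gives an algebra homomorphism
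\[
\kappa:{\textstyle\bigwedge^\bullet}\fa=\Ext^\bullet_{\bC[\fa]}(\bC,\bC)\longrightarrow\Ext^\bullet_\bH(X,X).
\]
For $\xi\in\fa$, $\kappa(\xi)$ is the class of the first order deformation of $X$ in the direction $\xi$. Let $D_\nu$ be the Dirac operator of the fiber at $\nu$, and expand
\[
D_{t\xi}=D+t\dot D_\xi+t^2\ddot D_\xi+\cdots.
\]
The coefficients lie in $(\End(X)\otimes\gamma(V))^W$. By (\ref{e:hoch}), $\dot D_\xi$ is the Koszul cocycle representing $\kappa(\xi)$. By (\ref{e:square}), $D_{t\xi}^2=D^2+t^2\langle\xi,\xi\rangle$, and therefore
\begin{equation}
\partial\dot D_\xi=0,\qquad\dot D_\xi^2=\langle\xi,\xi\rangle-\partial\ddot D_\xi.
\end{equation}
Hence $\xi\mapsto\dot D_\xi$ defines an action of $\Cl(\fa)$ on $H_D(X)$ commuting with $\wti W$.

\begin{lemma}\label{l:funct}
Let $J\in\End_\bH(X)$ and $\xi,\xi'\in\fa$. If $J\kappa(\xi)=\kappa(\xi')J$, then $J\dot D_\xi=\dot D_{\xi'}J$ on $H_D(X)$. In particular, if $\kappa(\xi)=0$ and $\langle\xi,\xi\rangle\ne0$, then $H_D(X)=0$.
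\end{lemma}

\begin{proof}
The hypothesis says that
\[
J\dot D_\xi-\dot D_{\xi'}J=\sum_i[\wti v_i,g]\otimes\gamma(v_i)
\]
for some $g\in\End_W(X)$. The right side is $\partial(g\otimes1)$. For the last assertion, take $J=1$ and $\xi'=0$.
\end{proof}

For every module $Y$, adjunction gives
\begin{equation}\label{e:adj}
\RHom_\bH(X,Y)\cong\RHom_{\bC[\fa]}\big(\bC,\RHom_\bH(\widehat X,Y)_\fm\big),
\end{equation}
compatibly with the right actions of $\bigwedge^\bullet\fa$. We may localize at $\fm$ here because $\bC$ has a finite free resolution and is supported at $\fm$.

\begin{proposition}\label{p:key}
Assume that the natural map $\End_\bH(X)\to\Ext^\bullet_\bH(\widehat X,X)_\fm$ is bijective. Then composition is a linear isomorphism
\[
\End_\bH(X)\otimes\Cl(\fa)\xrightarrow{\ \sim\ }\End_{\wti W}(H_D(X)).
\]
\end{proposition}

\begin{proof}
The complex $\RHom_\bH(\widehat X,X)_\fm$ has cohomology only in degree $0$, where it is $\End_\bH(X)$, with $\fm$ acting by zero. Let $J$ run over a basis of $\End_\bH(X)$, and let $\{\xi_i\}$ be a basis of $\fa$. By (\ref{e:adj}), the elements $J\kappa(\xi_{i_1})\cdots\kappa(\xi_{i_p})$, $i_1<\dots<i_p$, form a basis of $\Ext^\bullet_\bH(X,X)$. They are represented by the symbols of the $\partial$-cocycles $J\dot D_{\xi_{i_1}}\cdots\dot D_{\xi_{i_p}}$. Apply Lemma \ref{l:basis}.
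\end{proof}

\subsection{The generalized Springer correspondence}\label{s:gen}
Fix a cuspidal triple $(L,\C C,\C L)$ for a connected reductive group $G$, and a parabolic subgroup $LU$. Let $\ft$ be the center of $\mathfrak l$, and let $V\subset\ft^*$ be the real span of the characters of $L$. As before, we may assume that $\dim V$ is even. Lusztig attaches to the triple a set of simple roots in $V$, with reflection group $W=N_G(L)/L$, and integers $c_\al\ge2$ \cite[1.6]{L4}. Let $x\in\C C$, and let $h_0$ be the neutral element of a Lie triple for $x$ in $\mathfrak l$. For nilpotent $e\in\fg$, put
\[
\C P_e=\{gLU:\operatorname{Ad}(g^{-1})e\in\C C+\mathfrak u\},\qquad d_e=\tfrac12(\dim Z_G(e)-\dim Z_L(x)).
\]
Let $M_e=\bigoplus_{j\ge0}M_e^j$, where $M_e^j$ is the Borel--Moore homology of $\C P_e$ in degree $2d_e-2j$, with coefficients in the pullback of $\C L$. When $L$ is a maximal torus, we have $M_e=H_\bullet(\C B_e)$, $c\equiv2$ and $h_0=0$.

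Let $\bA=\Sym(V_\bC)\rtimes W$ be the Hecke algebra with parameter $0$. We use the following known results.

\smallskip
(a) (\cite{L1}, \cite[8.6]{L2}.) The odd homology of $\C P_e$ vanishes, and
\[
M_e^0=\bigoplus_{\phi\in\widehat{A(e)}_0}\phi\otimes\sigma_{(e,\phi)}
\]
for a subset $\widehat{A(e)}_0\subset\widehat{A(e)}$ depending on the triple. Every $W$-type is $\sigma_{(e,\phi)}$ for a unique conjugacy class of pairs. The $W$-types in $M_e^j$, $j>0$, are of the form $\sigma_{(e',\phi')}$ with $e'>e$.

\smallskip
(b) (\cite[\S8]{L2}, \cite[1.10--1.12]{L4}.) Consider the torus in $G\times\bC^\times$ with Lie algebra $\{(\nu+rh,r):\nu\in\ft_e,\ r\in\bC\}$. The corresponding equivariant homology of $\C P_e$ is a graded free $\bC[\ft_e][r]$-module with fiber $M_e$ at the origin. We halve degrees. The group $W$ acts in degree $0$ and $V$ acts in degree $1$, with the relations of the Hecke algebra of parameter $rc$. These actions are $\bC[\ft_e][r]$-linear and commute with the semilinear action of the finite group $N_e=N_{Z_e}(T_e)/T_e$. On $M_e$, the group $N_e$ acts through $A(e)$.

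\smallskip
(c) (\cite{L1}, \cite[\S8]{L3}, \cite{RR1,RR2}.) Let $\mathbf S=\bigoplus\sigma_{(e,\phi)}\otimes\mathsf{IC}(e,\phi)$ be the perverse sheaf on the nilpotent cone induced from the cuspidal triple. Then $\Ext^\bullet_G(\mathbf S,\mathbf S)=\bA$, and $\Ext_G^\bullet(\mathsf{IC}(e,\phi),\mathbf S)=0$ for $\phi\notin\widehat{A(e)}_0$. Up to an even shift, the $Z_e^0$-equivariant cohomology of the costalk of $\mathbf S$ at $e$ is the $\bA$-module $\widehat M_e$ given by the $Z_e^0$-equivariant homology of $\C P_e$.

\smallskip
In (b), choose a graded $W\times N_e$-equivariant lift of $M_e$. This gives actions $\pi_{\nu,r}$ on $M_e$, polynomial in $(\nu,r)$ and constant on $W$, such that
\begin{equation}\label{e:fam}
n\,\pi_{\nu,r}\,n^{-1}=\pi_{n\nu,r}\ \ (n\in N_e),\qquad\pi_{\nu,r}(\Omega)=\langle\nu,\nu\rangle+r^2\big(\langle h,h\rangle-\langle h_0,h_0\rangle\big).
\end{equation}
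To see the second formula, regard the invariant quadratic form as a class in $H^4_{G\times\bC^\times}(\mathrm{pt})$. It acts by $\langle\nu+rh,\nu+rh\rangle=\langle\nu,\nu\rangle+r^2\langle h,h\rangle$. On the other hand, under \cite[1.11(a)]{L4} it becomes its restriction to $\{(y+rh_0,r):y\in\ft\}$, which is $\Omega+r^2\langle h_0,h_0\rangle$.

In particular, $\pi_{\nu,0}$ is a family of $\bA$-modules over $\ft_e$. It equals $\widehat M_e$ when $e\in\C N_0$. On $M_e\otimes S$, the operator $D$ has degree $1$ and square $0$. Let $K_e$ be its kernel in degree $0$.

\begin{theorem}\label{t:gen}
Theorem \ref{t:A} holds for every cuspidal triple, with $M_e$ in place of $H_\bullet(\C B_e)$, and with part (4) replaced by
\[
\wti\sigma_{(e,\tau)}(\Omega_{\wti W,c/2})=\langle h,h\rangle-\langle h_0,h_0\rangle.
\]
\end{theorem}

The next lemma is due to Kato \cite{K1,K2}; we recall how it follows from (a) and (c). We regard $W$-types as $\bA$-modules on which $V$ acts by zero.

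\begin{lemma}\label{l:kato}
All $A(e)$-types of $\widehat M_e$ lie in $\widehat{A(e)}_0$. If $\sigma'=\sigma_{(e',\phi')}$ and $e'\not<e$, then $\Ext^\bullet_\bA(\widehat M_e,\sigma')$ is concentrated in degree $0$, where it equals $\Hom_W[M_e^0,\sigma']$.
\end{lemma}

\begin{proof}
For $\phi\in\widehat{A(e)}$, put $\mathbf P_{e,\phi}=\Ext^\bullet_G(\mathsf{IC}(e,\phi),\mathbf S)$. By (c), this is the projective module $\bA\otimes_{\bC[W]}\sigma_{(e,\phi)}$ if $\phi\in\widehat{A(e)}_0$, and zero otherwise. If $j_e$ is the inclusion of the orbit of $e$, then by adjunction
\[
\widehat M_{e,\phi}:=\Hom_{A(e)}[\phi,\widehat M_e]=\Ext^\bullet_G(j_{e!}\phi,\mathbf S).
\]
This space lies in even cohomological degrees.

Nilpotent orbits have even dimension, and $\mathsf{IC}(e,\phi)$ has no odd cohomology sheaves, by (a) applied to all cuspidal triples. Thus the cone of $j_{e!}\phi[\dim G\cdot e]\to\mathsf{IC}(e,\phi)$ is an iterated extension of even shifts of sheaves $j_{e''!}\phi''$ with $e''<e$. By parity, the resulting long exact sequences break into short ones. So $\mathbf P_{e,\phi}$ surjects onto $\widehat M_{e,\phi}$, and the kernel has a finite filtration by modules $\widehat M_{e'',\phi''}$ with $e''<e$. The first assertion follows.

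For the second, use induction on $e$. If $e''<e$, then $e'\not\le e''$, so that $\Ext^\bullet_\bA(\widehat M_{e'',\phi''},\sigma')=0$. Hence $\Ext^\bullet_\bA(\widehat M_{e,\phi},\sigma')=\Ext^\bullet_\bA(\mathbf P_{e,\phi},\sigma')$.
\end{proof}

\subsection{The classification of $\wti W$-types}
We prove Theorem \ref{t:gen}, and with it Theorem \ref{t:A}.

\smallskip
\noindent\emph{Step 1: $H_D(M_e)=0$ if $e\notin\C N_0$.}
Let $\xi\in\ft_e$ be a coroot of $Z_e^0$, and let $n\in N_e$ be the corresponding reflection. Since $n$ acts trivially on $M_e$, (\ref{e:fam}) gives $\dot D_\xi=\dot D_{-\xi}$, that is, $\dot D_\xi=0$. But $\dot D_\xi^2$ acts on $H_D(M_e)$ by $\langle\xi,\xi\rangle\ne0$.

\smallskip
\noindent\emph{Step 2: the spaces $H_D(M_e)$ for distinct orbits have no common $\wti W$-type.}
Let $e,e'\in\C N_0$ with $e'\not\le e$. By (a), each composition factor of $M_{e'}$ belongs to some $e''\ge e'$, and then $e''\not\le e$. Lemma \ref{l:kato} gives $\Ext_\bA^\bullet(\widehat M_e,M_{e'})=0$. Hence $\Ext_\bA^\bullet(M_e,M_{e'})=0$ by (\ref{e:adj}), and (\ref{e:disj}) applies. Any two distinct orbits can be labeled so that $e'\not\le e$.

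\smallskip
\noindent\emph{Step 3: exactness.}
Let $\wti\sigma\in\Wgen$. It occurs in $(\wti\sigma\otimes S^*)\otimes S$, hence in some $M_e^0\otimes S$. Take $e$ maximal with this property. By (a), $\wti\sigma$ does not occur in $M_e^j\otimes S$ for $j>0$. So its whole isotypic component in $M_e\otimes S$ lies in $K_e$, and $\wti\sigma$ occurs in $H_D(M_e)$. By Steps 1 and 2, $e\in\C N_0$, the maximal orbit is unique, and $\wti\sigma$ occurs in the Dirac cohomology for no other orbit. We conclude:
\begin{itemize}
\item for every $e$, $H_D(M_e)=K_e$, which is part (1);
\item $K_e$ is a sum of isotypic components of $M_e\otimes S$;
\item every $\wti\sigma\in\Wgen$ occurs in $K_e$ for exactly one orbit;
\item if $\wti\sigma$ occurs in $K_e$ and in $M_{e'}^0\otimes S$, then $e'\le e$.
\end{itemize}

\smallskip
\noindent\emph{Step 4: the commutant.}
Let $e\in\C N_0$. By (\ref{e:fam}), the actions of $\Cl(\ft_e)$ and $A(e)$ on $K_e$ combine to an action of $C(e)$. Let $\ep\in\bC[A(e)]$ be the central idempotent of the set $\widehat{A(e)}_0$. Since $\widehat M_e=M_e\otimes\bC[\ft_e]$, Lemma \ref{l:kato} shows that this set is closed under taking constituents of tensor products with $\ft_e^*$. As $\ft_e$ is self-dual, so is its complement. Hence $\ep$ is central in $C(e)$, and $\widehat{C(e)}_0$ is the set of simple $\ep C(e)$-modules.

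By (a) and Lemma \ref{l:kato},
\[
\Ext^\bullet_\bA(\widehat M_e,M_e)=\End_W(M_e^0)=\ep\,\bC[A(e)].
\]
Every element of this space comes from an endomorphism of $M_e$, because $A(e)$ acts on $M_e$. So $\End_\bA(M_e)=\ep\,\bC[A(e)]$, and Proposition \ref{p:key} gives
\begin{equation}\label{e:commutant}
\ep\,C(e)\xrightarrow{\ \sim\ }\End_{\wti W}(K_e).
\end{equation}
By the double centralizer theorem,
\[
K_e=\bigoplus_{\tau\in\widehat{C(e)}_0}\tau\otimes\wti\sigma_{(e,\tau)},
\]
where the $\wti\sigma_{(e,\tau)}$ are irreducible and pairwise inequivalent. With Step 3, this proves the bijection in (2). The operator $\om$ preserves $K_e$, commutes with $A(e)$, anticommutes with $\ft_e$, and twists $\wti W$ by $\sgn$. This gives the last assertion of (2). Step 3 also gives $\Hom_{\wti W}[\wti\sigma_{(e,\tau)},M_e^0\otimes S]=\tau$. Applying $\Hom_{A(e)}[\phi,-]$ completes the proof of (3).

\smallskip
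\noindent\emph{Step 5: the Casimir element.}
The Dirac operator $D_{\nu,r}$ of $\pi_{\nu,r}$ commutes with $\wti W$, so it preserves $K_e$ by Step 3. It is homogeneous of degree $1$, and $K_e$ lies in degree $0$. Its restriction to $K_e$ is therefore linear in $(\nu,r)$:
\[
D_{\nu,r}|_{K_e}=\dot D_\nu+rB.
\]
(This also shows that the action of $\Cl(\ft_e)$ does not depend on the lift chosen in \S\ref{s:gen}.) By (\ref{e:square}) and (\ref{e:fam}),
\[
(\dot D_\nu+rB)^2=\langle\nu,\nu\rangle+r^2\big(\langle h,h\rangle-\langle h_0,h_0\rangle-\rho(\Omega_{\wti W,c/2})\big).
\]
Thus $B$ anticommutes with $\ft_e$. It commutes with $A(e)$, so it anticommutes with every odd element of $C(e)$. But $B$ anticommutes with $\om$, so by (\ref{e:commutant}) it is itself an odd element of $\ep C(e)$. Hence $B^2=0$, and the coefficient of $r^2$ gives (4). \qed

\subsection{Examples}
Suppose that $G$ is semisimple, or the product of a semisimple group and $\bC^\times$, and that $e$ is distinguished. Then $\ft_e$ is the center of $\fg$, so $C(e)$ is one or two copies of $\bC[A(e)]$. We recover part (3) of \cite[Theorem 1.0.1]{C}.

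In type $A_{n-1}$, take $G=\mathsf{GL}(n)$, times $\bC^\times$ if $n$ is odd. The orbits in $\C N_0$ are given by the partitions $\lambda$ of $n$ into distinct parts. Here $A(e)=1$ and $\dim\ft_e\equiv n-\ell(\lambda)$ modulo $2$. So $\lambda$ contributes one self-associate type or two associate types, according as $n-\ell(\lambda)$ is even or odd. This is Schur's classification.

For $D_4(a_1)$ in the adjoint group $E_6$, $A(e)=S_3$ acts on $\ft_e$ by its reflection representation. There are three simple $C(e)$-modules, with restrictions $(3)+(21)+(111)$, $(21)$ and $(21)$ to $S_3$. By part (3), this explains the pattern given in \cite{C} as a counterexample to a bijection with Springer representations.

For $A_4+A_1$ in the adjoint group $E_7$, times $\bC^\times$, the group $A(e)=\bZ/2\bZ$ acts on $\ft_e$ with eigenvalues $-1,-1,1$. There are four simple $C(e)$-modules, matching the four types of dimension $64$ in \cite{C}. All four restrict to the regular representation of $A(e)$. So the Euler characteristics of the complex in (1) cannot separate these types, whereas the Clifford action does.

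\section{Real reflection groups}\label{s:real}

In this section $W$ and $k$ are arbitrary, and we prove Theorem \ref{t:B}.

\subsection{Discrete series}\label{s:ds}
The three lemmas of this subsection do not involve $S$, and hold for $V$ of any dimension. For $P\subset\Pi$, let $V_P=\bR P$, $R_P=R\cap V_P$ and $W^P=\{w:wP\subset R^+\}$. Let $w_P$ be the longest element of $W_P$. Let $\bH_P$ be the subalgebra generated by $V_P$ and $W_P$, and put $\bH^P=\bH_P\otimes\Sym(\fa_P)\subset\bH$. For an $\bH_P$-module $U$ and $\nu\in\fa_P$, set
\[
I(P,U,\nu)=\bH\otimes_{\bH^P}(U\otimes\bC_\nu)=\bigoplus_{w\in W^P}w\otimes U.
\]
By (\ref{e:comm}), its weights, with multiplicities, are the $w(\mu+\nu)$, where $w\in W^P$ and $\mu$ is a weight of $U$. If $U$ is simple, $\Omega$ acts by $\langle\mu,\mu\rangle+\langle\nu,\nu\rangle$. So these modules form a family over $\fa_P$, namely $\bH\otimes_{\bH_P}U$. If $wP\subset\Pi$, then $wU$ denotes the transport of $U$ to $\bH_{wP}$, on the same vector space.

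Let $\Gamma=-\sum_{\al\in\Pi}\bR_{\ge0}\,\al$. A finite dimensional module of $\bH$ or $\bH_P$ is \emph{tempered} if the real parts of its weights lie in $\Gamma$. A simple $\bH_P$-module $\delta$ is a \emph{discrete series} module if they lie in $-\sum_{\al\in P}\bR_{>0}\,\al$. Then $I_\delta=I(P,\delta,0)$ is tempered.

The inner product in the next proof is of the kind used in \cite{HO,COT}; for induction, compare \cite{BM}.

\begin{lemma}\label{l:unit}
Discrete series modules are unitary. Induction from $\bH^P$ to $\bH$ commutes with Hermitian duality of finite dimensional modules and preserves unitarity. In particular, $I(P,\delta,\nu)$ is unitary when $\re\nu=0$.
\end{lemma}

\begin{proof}
Choose a $W_P$-invariant inner product $(~,~)$ on $\delta$, let $C$ be the dominant chamber of $V_P$, and put
\[
\langle x,y\rangle=\sum_{w\in W_P}\int_C(e^uwx,e^uwy)\,du.
\]
The integrand decays exponentially, so this is a $W_P$-invariant inner product. For $v\in V_P$, (\ref{e:comm}) gives
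\[
\langle vx,y\rangle+\langle x,vy\rangle=\sum_{\beta\in R_P^+}k_\beta\langle v,\check\beta\rangle\langle s_\beta x,y\rangle+\sum_{w\in W_P}\int_C\partial_{w(v)}(e^uwx,e^uwy)\,du,
\]
where $\partial_{w(v)}$ is the directional derivative. By the divergence theorem, the last sum is a sum of integrals over walls. On the wall $\al^\perp$, the operator $e^u$ commutes with $s_\al$, so the terms for $w$ and $s_\al w$ cancel. Hence $\wti v$ is skew-adjoint.

For an $\bH^P$-module $U$, consider the $W$-invariant pairing between the modules induced from $U$ and $U^h$ which extends the pairing of $U$ with $U^h$ and makes distinct cosets orthogonal. We have
\[
\wti v(1\otimes x)=1\otimes\wti v^Px-\tfrac12\sum_{\beta\in R^+\setminus R_P}k_\beta\langle v,\check\beta\rangle\,s_\beta\otimes x,
\]
where $\wti v^P$ is the analogue of $\wti v$ in $\bH^P$. By equivariance, it suffices to check that
\[
\langle\wti v(1\otimes x),w\otimes y\rangle+\langle1\otimes x,\wti v(w\otimes y)\rangle=0.
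\]
This is clear for $w\in W_P$. Otherwise, the first term is a sum over the $\beta$ with $s_\beta w\in W_P$, and the second is a sum over the $\beta'$ with $ws_{\beta'}\in W_P$. The summands cancel under the bijection $\beta=-w\beta'$.
\end{proof}

The following result is due to Chan \cite{Ch2} in this generality, following work of Meyer and of Opdam and Solleveld. We include a proof along the same lines.

\begin{lemma}\label{l:proj}
If $Y$ is a tempered $\bH_P$-module, then $\Ext^i_{\bH_P}(\delta,Y)=0$ for $i>0$.
\end{lemma}

\begin{proof}
We may assume that $\bH=\bH_P$ and $n=\dim V>0$. For $Q\subsetneq P$, put $Y^Q=\bH\otimes_{\bH^Q}Y$. By Lemma \ref{l:unit} and Frobenius reciprocity, $\Ext^\bullet_\bH(\delta,Y^Q)$ is the complex conjugate of $\Ext^\bullet_{\bH^Q}((Y|_{\bH^Q})^h,\delta)$. A fundamental weight orthogonal to $Q$ is central in $\bH^Q$. Its eigenvalues have real part $\ge0$ on $(Y|_{\bH^Q})^h$ and $<0$ on $\delta$. So these Ext groups vanish.

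The natural maps, with the usual signs, give a complex
\[
0\to Y'\to Y^\emptyset\to\bigoplus_{|Q|=1}Y^Q\to\dots\to\bigoplus_{|Q|=n-1}Y^Q\to Y\to0,
\]
where $Y'$ is defined as the kernel. It is exact, because $Y^Q\cong\bC[W/W_Q]\otimes Y$ as vector spaces, compatibly with the maps, and the Coxeter complex is an $(n-1)$-sphere. Hence $\Ext^i_\bH(\delta,Y)\cong\Ext_\bH^{i+n}(\delta,Y')$. This is zero for $i>0$, by (\ref{e:koszul}).
\end{proof}

For a tempered $\bH$-module $Y$, let $Y_P$ be the generalized $0$-eigenspace of $\fa_P$. It is a tempered $\bH_P$-module. Put $F_\delta(Y)=\Hom_{\bH_P}[\delta,Y_P]$. By Lemma \ref{l:proj}, $\dim F_\delta(Y)$ is the multiplicity of $\delta$ in $Y_P$. For the family $\widehat I_\delta=\bH\otimes_{\bH_P}\delta$, Frobenius reciprocity gives
\begin{equation}\label{e:F}
\Ext^\bullet_\bH(\widehat I_\delta,Y)_\fm=F_\delta(Y),\qquad\Hom_\bH[I_\delta,Y]=\{y\in F_\delta(Y):\fa_P\,y=0\}.
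\end{equation}

\begin{lemma}\label{l:mackey}
Let $(P',\delta')$ be a discrete pair, let $U'$ be a finite dimensional $\bH^{P'}$-module whose composition factors are all $\delta'\otimes\bC_0$, and put $Y=\bH\otimes_{\bH^{P'}}U'$. If $|P|<|P'|$, then $Y_P=0$. If $|P|=|P'|$, the $\bH^P$-module $Y_P$ has a filtration with subquotients $xU'$, where $x$ runs over the elements with $xP'=P$, in order of increasing length.
\end{lemma}

\begin{proof}
Let $\mu$ be a weight of $\delta'$ and $x\in W^{P'}$. Then $-\re x\mu$ is a combination of the positive roots in $xP'$ with positive coefficients. So $x\mu$ is orthogonal to $\fa_P$ if and only if $xP'\subset R_P^+$. This forces $|P'|\le|P|$, and when $|P'|=|P|$ it means $xP'=P$.

By (\ref{e:comm}), the spaces $\sum_{\ell(x)\le j}\bC[W_P]x\otimes U'$ are $\bH^P$-submodules. Their successive quotients are direct sums of submodules indexed by the double cosets $W_PxW_{P'}$. If $xP'=P$, the double coset is $xW_{P'}$ and the summand is $xU'$. By the first paragraph, these summands account for all of $Y_P$.
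\end{proof}

In particular, $\dim F_\delta(I_\delta)=|W_\delta|$. So, by (\ref{e:F}), $\dim\End_\bH(I_\delta)\le|W_\delta|$, and $(P,\delta)$ is essential exactly when $\widehat I_\delta$ satisfies the hypothesis of Proposition \ref{p:key}.

\subsection{Intertwining operators}
Since $I_\delta$ is unitary, $K_\delta=H_D(I_\delta)=N_{I_\delta}$. As a $\wti W$-representation, this depends only on $I_\delta|_W$ and $\Omega(I_\delta)$. Hence it depends only on the conjugacy class of $(P,\delta)$.

The next proposition is a first order version of the Knapp--Stein construction; for affine Hecke algebras, compare \cite{DO}.

\begin{proposition}\label{p:int}
Assume that $K_\delta\ne0$. For every $w$ with $wP\subset\Pi$, there is an $\bH$-map $J_w:I_\delta\to I_{w\delta}$ such that
\begin{enumerate}
\item[(i)] $J_w(1\otimes x)\in w^{-1}\otimes x+\sum_{\ell(y)<\ell(w)}y\otimes w\delta$ for all $x\in\delta$;
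\item[(ii)] $J_w\kappa(\xi)=\kappa(w\xi)J_w$ for all $\xi\in\fa_P$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $J_1=1$. If $w\ne1$, choose $\al\in\Pi$ with $w\al<0$, and put $Q=P\cup\{\al\}$ and $u=w_Qw_P$. Then $P'=uP\subset Q$, and the positive roots made negative by $u$ are those in $R_Q^+\setminus R_P$. The root $w\al$ has a negative coefficient on some simple root outside $wP$. So $w$ also makes all of $R_Q^+\setminus R_P$ negative, and $\ell(w)=\ell(wu^{-1})+\ell(u)$. Properties (i) and (ii) pass to compositions when lengths add. By induction, we may therefore assume that $w=u$. The same argument shows that $1$ and $u$ are the only elements of $W_Q$ which map $P$ into $Q$.

We work in $\bH_Q$. Let $\eta\in V_Q$ be a unit vector orthogonal to $P$, and let $\C O=\bC[t]/(t^2)$. Let $Y$ be the $\bH_Q$-module induced from $u\delta\otimes\C O$, with $u\eta$ acting by $t$. By Lemmas \ref{l:proj} and \ref{l:mackey}, $F_\delta(Y)$ has a quotient $\C O$, coming from the element $u^{-1}$, on which $\eta$ acts by $t$. Let $y_1$ be a lift of its generator. We claim that $y_1$ can be chosen with $\eta y_1=ty_1$.

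The quotient map is bijective unless $P'=P$ and $u\delta\cong\delta$, so assume that these conditions hold. Then $u\eta=-\eta$. The kernel is $\C Oy_0$, where $y_0$ is an isomorphism of $\delta$ onto $1\otimes u\delta$, and
\[
\eta y_0=-ty_0,\qquad\eta y_1=ty_1+by_0\quad(b\in\C O).
\]
Suppose that $b$ is a unit. Then $\eta$ kills $y_0+tb^{-1}y_1$, and this element defines an $\bH_Q$-linear section of $Y\to Y/tY$. Inducing to $\bH$ gives $\kappa(\eta)=0$ for $I_\delta$. Then $K_\delta=0$ by Lemma \ref{l:funct}, contrary to assumption. So $b=b_1t$ with $b_1\in\bC$, and replacing $y_1$ by $y_1+\frac12b_1y_0$ proves the claim.

By Frobenius reciprocity, $y_1$ defines an $\C O$-linear $\bH_Q$-map to $Y$ from the module induced from $\delta\otimes\C O$, with $\eta$ acting by $t$. Reduce this map modulo $t$ and induce it to $\bH$ to obtain $J_u$. Property (ii) holds for $\xi=\eta$ by construction, and for $\xi\in\fa_Q$ because $J_u$ is induced from $\bH_Q$. Property (i) holds because $u^{-1}$ is the longest element of $W_Q\cap W^{P'}$.
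\end{proof}

\subsection{Existence}\label{s:exist}
We now show that every $\wti\sigma\in\Wgen$ occurs in some $K_\delta$. The Koszul argument in the next lemma goes back to the proofs of Vogan's conjecture by Huang and Pand\v zi\'c and in \cite{BCT}.

\begin{lemma}\label{l:exist}
Every $\wti\sigma\in\Wgen$ occurs in $H_D(X)$ for some simple $\bH$-module $X$.
\end{lemma}

\begin{proof}
Put $\mathbf H=\bH\otimes\End(S)$, and let $\ep\ne0$ be the image under $\rho$ of the central idempotent of $\wti\sigma$. Then $D^2\ep=q\ep$, where $q=\Omega-\frac14\wti\sigma(\Omega_{\wti W,k})$ is central and is not a zero divisor. We claim that
\begin{equation}\label{e:notin}
\ep\notin D\mathbf H+\mathbf HD.
\end{equation}
Suppose otherwise. After averaging over $\wti W$ and multiplying by $\ep$, we have $\ep=Da+bD$ with $a,b\in E=\ep\mathbf H^{\wti W}$. Multiplying by $D$ on both sides and cancelling $q$ gives $\ep=aD+Db$. So $Dg+gD=\ep$ for some $g\in E$. Choose such a $g$ of least degree $m$ for the filtration by the degree in $\Sym(V_\bC)$.

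We have $\operatorname{gr}\mathbf H=\bigoplus_{w\in W}(\Sym(V_\bC)\otimes\Cl(V))\rho(\wti w)$. The leading term $\bar D=\sum v_i\otimes\gamma(v_i)$ commutes with $\rho(\wti W)$ and anticommutes with the leading term $\bar g$. Identify $\Cl(V)$ with $\bigwedge^\bullet V_\bC$. Let $d_+$ and $d_-$ be the two Koszul differentials on $\Sym(V_\bC)\otimes\bigwedge^\bullet V_\bC$, given by wedge product and contraction with $\bar D$. The anticommutator with $\bar D$ is $2d_+$ on even forms and $2d_-$ on odd forms. The commutator is $2d_-$ on even forms and $2d_+$ on odd forms. Both Koszul complexes are exact in positive polynomial degree.

If $m>0$, it follows that $\bar g=[\bar D,\bar y]$. By averaging and multiplying by $\ep$, we may take $\bar y$ to be the leading term of an element $y\in E$. Then $g-[D,y]$ is a solution of smaller degree, since $D^2$ commutes with $y$. Thus $m=0$. In polynomial degree $0$, the only forms anticommuting with $\bar D$ are the multiples of $\om$. So $g\in\om\rho(\bC[\wti W])$, whence $Dg+gD=0$. This contradiction proves (\ref{e:notin}).

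The $\mathbf H$-module $N=\mathbf H\ep/\mathbf HD\ep$ is killed by $q$ and is finitely generated over the center of $\bH$. The class $n$ of $\ep$ satisfies $\ep n=n$ and $Dn=0$, and $n\notin DN$ by (\ref{e:notin}). By Krull's intersection theorem, $n\notin DN+\mathfrak jN$ for some ideal $\mathfrak j$ of finite codimension in the center. Write $N/\mathfrak jN=X\otimes S$. Then $\wti\sigma$ occurs in $H_D(X)$. By \S\ref{s:dirac}, it occurs in the Dirac cohomology of a composition factor of $X$.
\end{proof}

For standard modules with geometric parameters, the next statement is contained in \cite{Ch3}.

\begin{lemma}\label{l:vanish}
If $U$ is a simple $\bH_P$-module and $\nu\ne0$, then $H_D(I(P,U,\nu))=0$.
\end{lemma}

\begin{proof}
Choose $\xi\in\fa_P$ with $\langle\nu,\xi\rangle=\frac12$. Differentiating (\ref{e:square}) along $\nu+t\xi$ gives an operator $B$ with $D_\nu B+BD_\nu=1$. Hence $\ker D_\nu\subset\im D_\nu$.
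\end{proof}

\begin{proposition}\label{p:exh}
Every $\wti\sigma\in\Wgen$ occurs in $K_\delta$ for some discrete pair $(P,\delta)$.
\end{proposition}

\begin{proof}
We follow the proof of the Langlands classification \cite{E,KR}. The dominant cone and $\Gamma$ are polar to each other. So every $x\in V$ is uniquely an orthogonal sum $x_++x_-$ with $x_+$ dominant and $x_-\in\Gamma$, and $|x_+|$ is the distance from $x$ to $\Gamma$. Let $m(X)$ be the maximum of $|(\re\lambda)_+|$ over the weights $\lambda$ of $X$. It takes finitely many values on the modules with a given central character. By Lemma \ref{l:exist}, we can choose a simple $X$ such that $\wti\sigma$ occurs in $H_D(X)$, with $m=m(X)$ minimal among such modules with the same central character.

Suppose that $m>0$. Choose a weight $\lambda$ such that $\nu_0=(\re\lambda)_+$ has length $m$, and put $P=\Pi\cap\nu_0^\perp$. Then $(\re\lambda)_-\in V_P$, so the component $\nu$ of $\lambda$ in $\fa_P$ has real part $\nu_0$. Choose a simple $\bH^P$-submodule $U\otimes\bC_\nu\subset X$. If $\mu$ is a weight of $U$ and $x=\re\mu+\nu_0$, then
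\[
m^2=\langle x,\nu_0\rangle\le\langle x_+,\nu_0\rangle\le m|x_+|\le m^2.
\]
So $x_+=\nu_0$ and $\re\mu\in\Gamma\cap V_P$.

The kernel $X'$ of the surjection $I(P,U,\nu)\to X$ meets $1\otimes U$ trivially. Its weights are therefore among the $w(\mu+\nu)$ with $1\ne w\in W^P$. Here $w\re\mu\in\Gamma$, and $w\nu_0$ is a nondominant vector of length $m$. So the real parts of these weights have distance less than $m$ from $\Gamma$. By minimality, $\wti\sigma$ does not occur in $H_D(X')$. Thus it occurs in $H_D(I(P,U,\nu))$, contradicting Lemma \ref{l:vanish}.

Hence $X$ is tempered. Now choose $P$ minimal such that $\re\lambda\in V_P$ for some weight $\lambda$ of $X$, and let $\nu$ be the component of $\lambda$ in $\fa_P$. Then $\re\nu=0$. Let $\delta\otimes\bC_\nu\subset X$ be a simple $\bH^P$-submodule. By the minimality of $P$, $\delta$ is a discrete series module. The module $X$ is a quotient of $I(P,\delta,\nu)$, hence a direct summand by Lemma \ref{l:unit}. Lemma \ref{l:vanish} forces $\nu=0$, and so $\wti\sigma$ occurs in $K_\delta$.
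\end{proof}

\subsection{Proof of Theorem \ref{t:B}}
If $(P,\delta)$ is essential, Proposition \ref{p:key} gives
\begin{equation}\label{e:endB}
\End_\bH(I_\delta)\otimes\Cl(\fa_P)\xrightarrow{\ \sim\ }\End_{\wti W}(K_\delta),
\end{equation}
and in particular $K_\delta\ne0$. Conversely, assume that $K_\delta\ne0$. For $w\in W_\delta$, compose the map $J_w$ of Proposition \ref{p:int} with the map induced by an isomorphism $w\delta\cong\delta$, and keep the notation $J_w$. By (i), these $|W_\delta|$ endomorphisms of $I_\delta$ are linearly independent. So they form a basis of $\End_\bH(I_\delta)$, and the pair is essential.

By (ii) and the proof of Proposition \ref{p:key}, $\kappa$ is injective on $\fa_P$ and
\[
\Ext^1_\bH(I_\delta,I_\delta)=\bigoplus_{w\in W_\delta}\kappa(\fa_P)J_w.
\]
The group $W_\delta$ acts faithfully on $\fa_P$, because the pointwise stabilizer of $\fa_P$ in $W$ is $W_P$. It follows that the endomorphisms $J$ with $J\kappa(\xi)=\kappa(w\xi)J$ for all $\xi$ are exactly the multiples of $J_w$. Hence $J_wJ_{w'}\in\bC J_{ww'}$.

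The algebra $\End_\bH(I_\delta)$ is semisimple by Lemma \ref{l:unit}, so the trace form of its regular representation is nondegenerate. This form pairs $J_w$ only with $J_{w^{-1}}$. Thus $J_wJ_{w^{-1}}$ is a nonzero scalar, and $\End_\bH(I_\delta)$ is a twisted group algebra. By Lemma \ref{l:funct}, $J_w\dot D_\xi=\dot D_{w\xi}J_w$ on $K_\delta$. With (\ref{e:endB}), this proves (1).

Suppose that $K_\delta$ and $K_{\delta'}$ have a common $\wti W$-type. By (\ref{e:disj}), (\ref{e:adj}) and (\ref{e:F}), both $F_\delta(I_{\delta'})$ and $F_{\delta'}(I_\delta)$ are nonzero. Lemma \ref{l:mackey} shows first that $|P|=|P'|$, and then that the pairs are conjugate. Part (2) now follows from (1), the double centralizer theorem and Proposition \ref{p:exh}.

The first assertion of (3) follows from (\ref{e:square}). If $\wti\sigma_{(\delta,\tau)}$ occurs in $H_D(X)$, then $\Ext_\bH^\bullet(I_\delta,X)\ne0$ by (\ref{e:disj}). So $X$ and $I_\delta$ have the same central character. \qed

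\begin{remark}
Theorem \ref{t:B} determines the Dirac cohomology of every simple tempered module $X$. By the last paragraph of \S\ref{s:exist}, $H_D(X)=0$ unless $X$ is a summand of $I_\delta$ for an essential pair. In that case $X=\Hom_{\bC[W_\delta,\natural]}[\phi,I_\delta]$ for a simple module $\phi$, and
\[
H_D(X)=\bigoplus_\tau\Hom_{\bC[W_\delta,\natural]}[\phi,\tau]\otimes\wti\sigma_{(\delta,\tau)}\ne0.
\]
\end{remark}

\end{document}
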